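\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ob}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cost}{\operatorname{cost}}

\title{A Short Proof of a Tight Lower Bound for\\ Dynamic Fractional Cascading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fractional cascading, each vertex of a graph of bounded degree holds a sorted
list, and a query asks for the predecessor of one key in all the lists of a
connected subgraph $G'$. With $n$ elements under insertions and deletions, a
pointer machine can answer a query in $O(\log n+|G'|\log\log n)$ time. Afshani
showed that paths of length $O(\log n)$ require $\Omega(\log n\sqrt{\log\log n})$
time, both for fully dynamic structures with polylogarithmic amortized update time
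and for incremental structures with polylogarithmic worst-case update time.

We give a short, self-contained proof of this theorem, in which the potential
function analysis is replaced by a union bound. The proof also gives the tight
bound $\Omega(\log n\log\log n)$, in the same model and in both settings.
\end{abstract}

\section{Introduction}

Many data structures search for a single key in a number of sorted lists.
Chazelle and Guibas~\cite{CG} formulated this task as follows. A \emph{catalog
graph} of bounded degree has a sorted list, or \emph{catalog}, at each vertex, with
$n$ elements in total. A query consists of a key $y$ and a connected subgraph $G'$.
It must report the predecessor of $y$, if there is one, in each catalog of $G'$.
Their technique, fractional cascading, does this in $O(\log n+|G'|)$ time.

\subparagraph{The dynamic case.}
When elements can be inserted and deleted, the query time in~\cite{CG} is
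$O(\log n+|G'|\log\log n)$, and Chazelle and Guibas asked whether their method is
optimal. Mehlhorn and N\"aher~\cite{MN} obtained the same query time with
$O(\log\log n)$ amortized update time, and Dietz and Raman~\cite{DR} made the
update bound worst-case. The factor $\log\log n$ can be avoided if there are only
insertions and their cost is amortized.

\subparagraph{The pointer machine lower bounds.}
Mehlhorn, N\"aher and Alt~\cite{MNA} proved an $\Omega(\log\log n)$ bound for
union-split-find. This leaves open the possibility that searches in different
catalogs share their work. Afshani~\cite{A21} proved the first bound that limits
such sharing: a query time of $O(\log n+\alpha|G'|)$ forces
$\alpha=\Omega(\sqrt{\log\log n})$. His argument follows every partially built
query tree through time. It maintains several kinds of excluded regions, sorts the
memory cells into three types, and solves a recurrence for a potential function of
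three parameters. He posed the simplification of this argument as an open problem.
We know of no later proof or improvement.

\subsection{Our Results}
We give a much shorter proof, and it shows that $\alpha=\Omega(\log\log n)$
(Theorem~\ref{thm:main}). This matches the upper bounds above. As in~\cite{A21},
the queries are root-to-leaf paths in a balanced binary tree. The data structure may
be fully dynamic with polylogarithmic amortized update time, or incremental with
polylogarithmic worst-case update time.

We use no earlier result, but we keep several ideas from~\cite{A21}. These are the
view of elements as rectangles, the filling of random levels of the tree, the
exclusion of queries that lie in small intersections of actual or possible
rectangles, the distinction between strange and ordinary parts of a query, and the
encoding of a subtree by its shape and a few epoch numbers. Removing amortization
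by inserting and deleting expensive sequences is also an idea from~\cite{A21}.
Epochs of decreasing size go back to Fredman and Saks~\cite{FS}, and arguments of
this geometric kind for static pointer machines appear in~\cite{C90,A12}.

The main new step is Lemma~\ref{lem:bets}. It says that a short walk in the memory
has only a few chances, over the entire update sequence, to lead to a newly
inserted answer. This deterministic fact is what makes a union bound sufficient.
The stronger bound comes from spacing the epochs unevenly, which also allows a
one-paragraph covering argument for the strange part of a query.

\section{The Model of Computation}

We use the model of~\cite{A21}. A memory \emph{cell} holds at most one element and
has two pointers, numbered $0$ and $1$. A query starts at a root cell, moves along
pointers, and must visit a cell holding each element that it reports. Its cost is
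the number of cells visited. The cost of an update is the number of cells it
changes, where creating a cell counts as changing it. Elements are atomic: each
insertion adds a new element to one catalog, and no cell holds that element
beforehand. The data structure is deterministic and does not know the future
updates. It may inspect its memory and compute for free, and it may start with
$n\log^{O(1)}n$ cells. \emph{Polylogarithmic amortized update time} means that any
$m$ updates, starting from empty catalogs, cost at most $m\log^{O(1)}(m+n)$.

\section{Preliminaries}

Logarithms are binary, and $n$ is a sufficiently large power of two. Distances
between cells are measured along pointers. An unused pointer points to its own
cell. We number the cells in order of creation, and we regard a number not yet in
use as an empty cell with unused pointers. Thus, at any time, a cell and a binary
word determine a walk in the memory.

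\subsection{The Structure of the Proof}
Section~\ref{sec:amort} reduces both settings to insertions in batches.
Section~\ref{sec:input} describes random batches after which every query has
$\Theta(\log n)$ outputs. Consider a typical query, and suppose that it visits a
tree $T$ of cells. Section~\ref{sec:pers} shows that all but
$O(|T|/\log\log n)$ of its outputs are reached by paths that were almost complete
before those outputs were inserted. Section~\ref{sec:lb} shows that each remaining
output lets us predict one of the random choices in the input. A prediction is
correct with probability $\log^{-\Omega(1)}n$, while the predictions can be
described by $O(|T|)$ bits. Hence these outputs also number $O(|T|/\log\log n)$.

\section{From Amortized Updates to Worst-case Batches}\label{sec:amort}

From now on, $\mathcal A$ is a data structure of either of the two kinds above.

\begin{lemma}\label{lem:batch}
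There is a $U=\log^{O(1)}n$ with the following property. Suppose that at most
$\log n$ batches of insertions, of total size at most $n$, arrive one at a time.
Then each batch $s$ can be processed with at most $U|s|$ changes, ending in a state
of $\mathcal A$ whose catalogs contain exactly the batches so far.
\end{lemma}

\begin{proof}
Only the fully dynamic case needs a proof. Call a sequence of updates, starting
from empty catalogs, \emph{legal} if it has at most $n^2$ insertions. There is a
positive integer $F=\log^{O(1)}n$ such that every legal $H$ costs at most $F|H|$.
A \emph{loop} is a sequence that deletes exactly the elements it inserts. Call $H$
\emph{$i$-stable} if every loop $\sigma$ with $H\sigma$ legal costs at most
$iF|\sigma|$ when run after $H$. The empty sequence is $1$-stable.

Suppose that when the $i$-th batch $s$ arrives, the updates so far form an
$i$-stable sequence $H$, and $Hs$ is legal. Among the loops $\sigma$ with
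$Hs\sigma$ legal, choose one that maximizes $\cost(\sigma)-(i+1)F|\sigma|$, and
perform $s\sigma$. This quantity is a bounded integer and is zero for the empty
loop, so the maximum exists and is nonnegative. The sequence $Hs\sigma$ is
$(i+1)$-stable, because a loop violating this could be appended to $\sigma$.

Now $s\sigma$ followed by the deletion of $s$ is a loop, and it is legal after $H$.
Therefore
\[
 (i+1)F|\sigma|\le\cost(\sigma)\le\cost(s\sigma)\le iF(2|s|+|\sigma|).
\]
This gives $|\sigma|\le 2i|s|$ and $\cost(s\sigma)\le 2i(i+1)F|s|$. The batch thus
causes at most $(i+1)|s|$ insertions. As $(\log n+1)n\le n^2$, the sequence is still
legal when the next batch is appended.
\end{proof}

We break ties by a fixed rule, so the memory is a function of the batches so far.

\section{The Input Construction}\label{sec:input}

The catalog graph is the complete binary tree with levels $0,\dots,\log n-1$.
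Identify the vertices of level $\ell$, from left to right, with the dyadic
subintervals of $[0,1)$ of length $2^{-\ell}$. A point $q\in[0,1)^2$ then
represents a query. Its first coordinate selects a root-to-leaf path, and its
second coordinate is the key.

\subsection{Parameters}
For an integer $K$, put
\[
 g=2^K,\qquad b=g^3,\qquad r=g^{11},\qquad t=Kr,\qquad h=2bt .
\]
Take the largest $K$ for which $2h\le\log n$. Then $h=\Theta(\log n)$ and
$K=\Theta(\log\log n)$. For large $n$, any fixed power of $\log n$ is less than
$2^g$, and
\begin{equation}\label{eq:slack}
 h^b\,2^{3g}\le 2^{g^4}.
\end{equation}
The \emph{epochs} $1,\dots,t$ are grouped into $K$ \emph{phases} of $r$ epochs
each. For $0\le p<K$ and $0\le a<r$, epoch $i=pr+a+1$ belongs to phase $p$ and has
\emph{scale}
\[
 x_i=2^p(r+a)g^2 .
\]
We have $g^{13}\le x_i\le h$ and $x_{i+1}-x_i\ge g^2$. The scales of phase $p$ lie
in $[2^px_1,2^{p+1}x_1)$.

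\subsection{The Insertions}
Phase $p$ uses the $2br$ levels $\ell<h$ with $\ell\equiv p\pmod K$. Each of its
epochs draws $b$ of these levels, one at a time, uniformly among those not drawn
before. Every draw therefore has at least $br$ choices.

If epoch $i$ draws level $\ell$, it inserts the multiples of $2^{x_i+\ell}/n$ in
$[0,1)$ into every catalog of that level. We identify each of these elements with
the set of queries that must report it. This set is a \emph{rectangle} of width
$2^{-\ell}$ and height $2^{x_i+\ell}/n$. We say that it has level $\ell$, epoch $i$
and scale $x_i$. Epoch $i$ inserts $bn2^{-x_i}$ rectangles, and in the end every
query lies in exactly $bt=h/2$ inserted rectangles, on distinct levels.

These epochs insert fewer than $n$ elements in all. A preliminary epoch $0$ brings
the total to exactly $n$ by inserting keys larger than $1$, which our queries never
report. Each epoch is processed as one batch by Lemma~\ref{lem:batch}. Hence there
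are never more than $2^gn$ cells, and
\begin{equation}\label{eq:budget}
 \text{epoch $i\ge1$ changes at most $2^{g-x_i}n$ cells.}
\end{equation}

\begin{ob}\label{ob:area}
A rectangle of scale $x$ has area $2^x/n$. Two rectangles of levels $\ell,\ell'$
and scales at most $x$ intersect in area at most $2^{x-|\ell-\ell'|}/n$.
\end{ob}
Indeed, if $\ell\le\ell'$, the intersection has width at most $2^{-\ell'}$ and
height at most $2^{x+\ell}/n$.

\begin{ob}\label{ob:sparse}
For any $x$, among any $D\ge K$ consecutive levels only $O(D/K)$ are drawn at a
scale in $[x/2,2x]$.
\end{ob}
Indeed, these scales occur in at most three phases, so the levels lie in at most
three residue classes modulo $K$.

\section{Persistent Structures}\label{sec:pers}

In this section we fix a \emph{run}, that is, the results of all the draws.

\subsection{Good Queries}
Call a set of rectangles \emph{$(j,d)$-clustered} if all their scales exceed
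$x_j-4d$ and any two of their levels differ by less than $4d$.

\begin{lemma}\label{lem:area}
Consider at most $2^{d-x_j}n$ families, each of at most $2^d$ rectangles of scale
at most $x_j$. For all $q$ outside a set of area at most $2^{-d}$, the members of
each family that contain $q$ are $(j,d)$-clustered.
\end{lemma}

\begin{proof}
For every two members $B,B'$ of a family, possibly equal, exclude $B\cap B'$ if its
area is at most $2^{x_j-4d}/n$. The excluded area is at most
$2^{d-x_j}n\cdot2^{2d}\cdot2^{x_j-4d}/n=2^{-d}$. For the remaining points,
Observation~\ref{ob:area} gives the claim.
\end{proof}

We apply this lemma both to what happened and to what could have happened. An
\emph{outcome} of epoch $i\ge1$ is any sequence of $b$ levels that it could draw
after the actual epochs $0,\dots,i-1$. There are at most $h^b$ outcomes, and each
determines the memory at the end of the epoch. Let $W_i$ be the set of cells that
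are changed in epoch $i$ under at least one outcome. A cell $u$ \emph{sees} a
rectangle $B$ if some outcome of some epoch inserts $B$ and leaves it stored at
distance less than $2g$ from $u$.

\begin{definition}
A query $q$ is \emph{good} if the following hold for every epoch $j\ge1$. Both
conditions concern only rectangles that contain $q$ and have epoch at most $j$.
\begin{itemize}
\item[(G1)] For every integer $d\ge g$ and every cell $u$ changed in epoch $j$, the
rectangles stored at distance less than $d$ from $u$ in the final memory are
$(j,d)$-clustered.
\item[(G2)] For every $u\in W_j$, the rectangles that $u$ sees are
$(j,g^4)$-clustered.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:good}
In every run, the queries that are not good have total area $o(1)$.
\end{lemma}

\begin{proof}
Fewer than $2^d$ cells are at distance less than $d$ from a given cell. So
by~\eqref{eq:budget}, Lemma~\ref{lem:area} applies to (G1) for each $j$ and $d$.
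For (G2), we have $|W_j|\le h^b2^{g-x_j}n$, and a cell sees at most $th^b2^{2g}$
rectangles. So by~\eqref{eq:slack}, the lemma applies with $d=g^4$. The total
excluded area is at most $t(2^{1-g}+2^{-g^4})=o(1)$.
\end{proof}

\subsection{Strange and Ordinary Outputs}
Let $q$ be good. The cells that its query visits in the final memory form a tree
$T$, whose edges are the pointers by which cells are first reached. For each of the
$h/2$ reported rectangles, choose a cell of $T$ holding it, and call this cell an
\emph{output}. An output inherits the level, epoch and scale of its rectangle.

\begin{definition}
The \emph{stem} of an output $o$ of epoch $i$ is the path of $x_i/16$ cells in $T$
that descends to $o$, or the whole path from the root if that is shorter. The output
is \emph{strange} if a cell of its stem at distance at least $g$ above $o$ was
changed in epoch $i$ or later. Otherwise it is \emph{ordinary}.
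\end{definition}

\begin{ob}\label{ob:stem}
The stem of an ordinary output of epoch $i$ does not change after epoch $i$.
\end{ob}
At distance at least $g$ from the output, this follows from the definition. If a
nearer cell were changed in an epoch $j>i$, then (G1) with $d=g$ would give
$x_j-x_i<4g$, whereas $x_j-x_i\ge g^2$.

\begin{lemma}\label{lem:strange}
There are $O(|T|/K)$ strange outputs.
\end{lemma}

\begin{proof}
For each strange output, take the path to it from a cell that makes it strange. Go
through these paths from longest to shortest, and keep a path if it shares no cell
with those already kept. Every path then meets a kept path that is at least as
long, and we charge it to one such path.

Let $P$ be a kept path of $d$ cells, leading from $w$ to an output $o$ of epoch
$i$. Then $g<d\le x_i/16$. Let $P'$, leading from $w'$ to an output $o'$ of epoch
$i'$, be charged to $P$. Since the paths meet, each of $w,w'$ reaches both $o$ and
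$o'$ in fewer than $2d$ steps. One of $w,w'$ was changed in an epoch
$j\ge\max(i,i')$. By (G1), the levels of $o$ and $o'$ differ by less than $8d$, and
$|x_i-x_{i'}|<8d\le x_i/2$. By Observation~\ref{ob:sparse}, only $O(d/K)$ paths are
charged to $P$. The kept paths are disjoint, so their sizes sum to at most $|T|$.
\end{proof}

\begin{lemma}\label{lem:cut}
The ordinary outputs can be covered by disjoint connected subtrees of $T$, called
\emph{pieces}, such that
\begin{itemize}
\item[(a)] the root of a piece lies on the stem of every ordinary output in the
piece, and
\item[(b)] every piece $C$ contains an ordinary output, and unless $C$ contains the
root of $T$, it contains one of scale at most $16|C|$.
\end{itemize}
\end{lemma}

\begin{proof}
Among the remaining ordinary outputs, choose one whose stem starts at a deepest
cell $v$. Cut off $v$ and its remaining descendants as a piece, and repeat. The
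stem of any ordinary output in this piece starts no deeper than $v$, so it passes
through $v$. This proves (a). The piece contains the whole stem of the chosen
output, which proves (b).
\end{proof}

\section{The Lower Bound Proof}\label{sec:lb}

\subsection{Probes and Bets}
A \emph{probe} is a pair $(u,\pi)$, where $u$ is a cell and $\pi$ is a binary word
of length less than $2g$. Its \emph{walk} starts at $u$ and follows the pointers
named by $\pi$. The walk may change as the memory changes. Given $q$, the probe
\emph{bets on level $\ell$ in epoch $i\ge1$} if, after some outcome of epoch $i$,
its walk ends at a cell holding a rectangle of epoch $i$ and level $\ell$ that
contains $q$. Since all outcomes are considered, the bets of epoch $i$ are
determined by $q$ and the earlier epochs.

\begin{lemma}\label{lem:bets}
If $q$ is good, then every probe makes at most $64g^8$ bets in the entire run.
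\end{lemma}

\begin{proof}
Consider a bet in epoch $i$, and fix an outcome and a rectangle $B\ni q$ that
witness it. Let $u_0,u_1,\dots$ be the walk at the start of the epoch. No cell
holds $B$ at that time, so the outcome changes some cell of this walk. Let $u_m$ be
the first such cell, and call $m$ the \emph{depth} of the bet, so $0\le m<2g$. After
the outcome, the walk still begins with $u_0,\dots,u_m$. Hence
\begin{equation}\label{eq:bet}
 u_m\in W_i,\qquad\text{and each of $u_0,\dots,u_m$ sees $B$.}
\end{equation}
By (G2) applied to $u_m$, epoch $i$ has at most $4g^4$ bets of depth $m$. It
therefore has at most $8g^5$ bets.

It remains to show that at most $8g^3$ epochs have a bet. Let $i_0$ be the first
such epoch, and let $i_{k+1}$ be the first such epoch with $i_{k+1}\ge i_k+4g^2$,
for as long as one exists. We claim that the first $k$ cells of the walk at the
start of epoch $i_k$ belong to no $W_j$ with $j\ge i_k$.

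The claim is vacuous for $k=0$. Suppose that it holds for $k$. Then a bet in epoch
$i_k$ has depth at least $k$, so $k<2g$. By~\eqref{eq:bet}, each of $u_0,\dots,u_k$
sees a rectangle of epoch $i_k$ containing $q$. For $j\ge i_{k+1}$ we have
$x_j-x_{i_k}\ge4g^4$, so by (G2) none of these cells is in $W_j$. Moreover, they
remain the first $k+1$ cells of the walk, because $u_0,\dots,u_{k-1}$ never change
again. This proves the claim for $k+1$.

So there are at most $2g$ epochs $i_k$, and every epoch with a bet lies in one of
the intervals $[i_k,i_k+4g^2)$.
\end{proof}

\subsection{A Union Bound}
We now describe a piece in a way that does not refer to the run.

\begin{definition}
A \emph{pattern of size $z$} consists of a cell number $v\le2^gn$, a binary tree of
$z$ nodes, and labels on some of the nodes, which are called \emph{checkpoints}.
Left and right edges stand for pointers $0$ and $1$. The root is a checkpoint with
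label $0$. There are at most $z/g$ other checkpoints, with labels in
$\{0,\dots,t\}$.
\end{definition}

There are at most $4^z$ trees, $2^z$ sets of checkpoints, and
$(t+1)^{z/g}\le2^z$ labelings. So there are at most $2^gn\,16^z$ patterns of size
$z$.

During a run, a pattern launches probes as follows. Let $c$ be a checkpoint with
label $j$. At the end of epoch $j$, start at cell $v$ and follow the word that leads
from the root of the pattern to $c$, arriving at a cell $u$. Then launch the probe
$(u,\pi)$ for each word $\pi$ of length less than $2g$, possibly empty, that leads
from $c$ to a node of the pattern. Each node is reached in this way from at most
$2g$ checkpoints, so at most $2gz$ probes are launched.

Let $A_j$ be the set of levels on which the probes launched before epoch $j$ bet in
epoch $j$. For a fixed pattern, $A_j$ is determined by $q$ and the epochs before
$j$. A \emph{win} in epoch $j$ is a draw of that epoch that falls in $A_j$.

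\begin{lemma}\label{lem:wins}
There are a run and a good query $q$ with the following property. For every pattern
and every epoch $i\ge1$ with $A_i\ne\emptyset$, the pattern has fewer than
$8(z+x_i)/K$ wins in epochs $i,\dots,t$, where $z$ is its size.
\end{lemma}

\begin{proof}
Choose $q$ uniformly from $[0,1)^2$, independently of the run. Fix a pattern and an
epoch $i$, and let $Y$ be the number of wins in epochs $i,\dots,t$. Let $E$ be the
event that $q$ is good, $A_i\ne\emptyset$, and $Y\ge8(z+x_i)/K$.

First condition on the epochs before $i$. This fixes the probes launched so far,
which do not depend on $q$. Each probe and each outcome of epoch $i$ lead to at most
one rectangle of that epoch, and $A_i\ne\emptyset$ only if $q$ lies in one of these
rectangles. Hence
\begin{equation}\label{eq:first}
 \Pr[A_i\ne\emptyset]\le 2gz\,h^b\,2^{x_i}/n .
\end{equation}

Now condition on $q$ as well, which determines $A_i$. Given all earlier draws, a
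draw in epoch $j\ge i$ is a win with probability at most $|A_j|/(br)$. If $I$ is
the indicator of this win, then $g^I$ has conditional expectation at most
$1+g|A_j|/(br)\le\exp(g|A_j|/(br))$. Taking the draws one at a time, $b$ per epoch,
we find that
\[
 Z=g^Y\exp\Bigl(-\frac gr\sum_{j\ge i}|A_j|\Bigr)
\]
has conditional expectation at most $1$. If $q$ is good, Lemma~\ref{lem:bets} gives
\[
 \frac gr\sum_{j\ge i}|A_j|\le\frac{g\cdot2gz\cdot64g^8}{g^{11}}\le z .
\]
As $g=2^K$, the event $E$ therefore implies $Z\ge2^{8(z+x_i)}e^{-z}$. By Markov's
inequality and~\eqref{eq:first},
\[
 \Pr[E]\le\frac{2gz\,h^b\,2^{x_i}}{n}\cdot e^z\,2^{-8(z+x_i)} .
\]

Sum this over the at most $2^gn\,16^z$ patterns of size $z$. We have
$z(16e)^z\le2^{7z}$, and $2g\,2^gh^b\le2^{x_i}$ by~\eqref{eq:slack}, so the sum is
at most $2^{-z-6x_i}$. The total over all $z$ and $i$ is at most
$t2^{-6x_1}=o(1)$. By Lemma~\ref{lem:good}, with probability $1-o(1)$ the query is
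good and none of the events $E$ occurs.
\end{proof}

\subsection{Counting the Outputs}
Fix the run and the query of Lemma~\ref{lem:wins}, and cut the query tree $T$ into
pieces by Lemma~\ref{lem:cut}.

\begin{lemma}\label{lem:piece}
Let $C$ be a piece, and let $x$ be the smallest scale of an ordinary output in $C$.
Then $C$ contains fewer than $8(|C|+x)/K$ ordinary outputs.
\end{lemma}

\begin{proof}
We form a pattern from the root cell $v$ of $C$ and the shape of $C$. Group the
non-root cells of $C$ by their depth modulo $g$. The smallest of the $g$ groups has
at most $|C|/g$ cells. Make these cells and $v$ the checkpoints. Label each
checkpoint $c$ with the last epoch in which one of its proper ancestors in $C$ was
changed, or with $0$ if there is no such epoch. At the end of that epoch, the
pointers from $v$ to $c$ are final. So the probes of this checkpoint start at the
cell $c$ itself.

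Let $o\in C$ be an ordinary output of epoch $i$. By Lemma~\ref{lem:cut}(a), all its
ancestors in $C$ lie on its stem. We claim that some checkpoint $c$ at distance less
than $2g$ above $o$ has a label less than $i$. If $o$ has depth less than $2g$ in
$C$, take $c=v$. Otherwise, take the checkpoint whose distance above $o$ is in
$[g,2g)$. Since $o$ is ordinary, no proper ancestor of this checkpoint in $C$ was
changed in epoch $i$ or later, and the claim follows.

The probe from $c$ to $o$ is thus launched before epoch $i$. By
Observation~\ref{ob:stem}, at the end of epoch $i$ its walk ends at $o$, and $o$
already holds its rectangle. The actual outcome of epoch $i$ therefore witnesses a
bet on the level of $o$. This level was drawn in epoch $i$, so $A_i\ne\emptyset$ and
the pattern has a win. Distinct outputs have distinct levels and give distinct wins.
Now apply Lemma~\ref{lem:wins} to the epoch of scale $x$.
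\end{proof}

By Lemma~\ref{lem:cut}(b), every piece but at most one has $x\le16|C|$, and the
remaining piece has $x\le h$. Also $h\le2|T|$, because $T$ contains $h/2$ outputs.
Lemmas~\ref{lem:strange} and~\ref{lem:piece} now give
\[
 \frac h2\le O\Bigl(\frac{|T|}{K}\Bigr)+\frac{8(17|T|+h)}{K}
 =O\Bigl(\frac{|T|}{K}\Bigr).
\]
Hence $|T|=\Omega(hK)=\Omega(\log n\log\log n)$. The query path has $\log n$
vertices, so we obtain the main result.

\begin{theorem}\label{thm:main}
Consider a pointer machine data structure for fractional cascading that is either
fully dynamic with polylogarithmic amortized update time, or incremental with
polylogarithmic worst-case update time. With $n$ elements, its worst-case query time
on root-to-leaf paths of a complete binary tree with $\log n$ levels is
$\Omega(\log n\log\log n)$. In particular, if it answers queries on subgraphs $G'$
in worst-case time $O(\log n+\alpha|G'|)$, then $\alpha=\Omega(\log\log n)$, and so
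also $\alpha=\Omega(\sqrt{\log\log n})$.
\end{theorem}

\end{document}
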